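\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal H}
\newcommand{\subH}{\subset_{\mathcal H}}
\newcommand{\eqH}{=_{\mathcal H}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\diam}{diam}
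\DeclareMathOperator{\fint}{fine-int}

\begin{document}
\title{A topological characterization of indecomposability\\ in general metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\let\thefootnote\relax\footnotetext{{\it Keywords\,}: indecomposable set, perimeter, quasiconnectedness,
fine topology, two-sidedness property, measure contraction property}}

\begin{abstract}
We show that in every complete and separable metric measure space, a set of finite perimeter has a canonical
representative that is quasiconnected if and only if the set is indecomposable.
When the measure is doubling and supports a $1$-Poincar\'e inequality, the connected components of a precise
version of this representative in the \emph{$1$-fine topology} are exactly the essential connected components of the set.
This removes the two-sidedness assumption from a theorem of Bonicatto, Lahti, and Pasqualetto.
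We also show that the representative used in their theorem works only in two-sided spaces.
Finally, answering a question of theirs, we prove the two-sidedness property for all ${\sf CD}(K,N)$ spaces,
and for all ${\sf MCP}(K,N)$ spaces supporting a $1$-Poincar\'e inequality, with $N<\infty$.
\end{abstract}

\section{Introduction}

Indecomposability is the measure-theoretic substitute for connectedness: a set $E$ of finite perimeter in a metric
measure space $(X,d,\frm)$ is \emph{indecomposable} if $P(E,X)<P(F,X)+P(G,X)$ for every partition $\{F,G\}$ of $E$
into sets of positive measure. The notion goes back to Federer's work on integral currents \cite[Section 4.2.25]{Fed}.
Ambrosio et al.\ \cite{ACMM} showed that every set of finite perimeter in $\R^n$ splits uniquely into indecomposable
sets whose perimeters add up, its \emph{essential connected components}.
This was extended to isotropic PI spaces by Bonicatto, Pasqualetto, and Rajala \cite{BPR}, and to all PI spaces by
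Lahti \cite{L-decom}. Here a PI space is a complete space with a doubling measure and a $1$-Poincar\'e inequality;
definitions are given in Section \ref{sec:prelim}.

Recently Bonicatto, Lahti, and Pasqualetto \cite[Theorem 1.1]{BLP} turned the analogy with connectedness into a theorem.
Denote by $\fint I_E$ the $1$-fine interior of the measure-theoretic interior of $E$.
They proved that in a PI space with the \emph{two-sidedness property}, the essential connected components of $E$ are the
connected components of $\fint I_E$ in the $1$-fine topology; see also the discussion in \cite{BLP2}.
They observed that this statement fails already for three half-lines glued at a point.

In this paper we show that with the right representative, a characterization by connectedness holds without any
structural assumption on the space. We say that sets $E_k$ converge \emph{strictly} to $E$ if they converge in
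$L^1_{\loc}(X)$ and their perimeters converge to that of $E$.
The \emph{kernel} $K_E$ is the smallest set, up to sets of zero $\BV$-capacity, that contains a sequence of closed
sets converging strictly to $E$. A set is \emph{quasiconnected} if every quasicontinuous function from it to $\{0,1\}$
is constant outside a set of zero capacity.

\begin{theorem}\label{thm:general}
Let $(X,d)$ be a complete and separable metric space, and let $\frm$ be a Borel measure that is finite on bounded sets.
Then every $E\subset X$ with $P(E,X)<\infty$ has a kernel $K_E$, and $\frm(K_E\Delta E)=0$.
The set $E$ is indecomposable if and only if $K_E$ is quasiconnected.
\end{theorem}

The kernel depends only locally on $E$, see Proposition \ref{prop:local}.
In this generality the decomposition theorem fails, see \cite[Example 2.16]{BPR}, but all the
decompositions of $E$ can still be read off from $K_E$, see Theorem \ref{thm:splittings}.

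In a PI space, the kernel consists of $I_E$ and a part of the measure-theoretic boundary $\partial^*E$, up to a set that is
negligible for the codimension-one Hausdorff measure $\cH$.
In Definition \ref{def:sharp} we single out a kernel $E^\sharp\supset\fint I_E$ by an explicit formula. For it,
quasiconnectedness becomes connectedness in a genuine topology.

\begin{theorem}\label{thm:PI}
Let $(X,d,\frm)$ be any PI space, and let $E\subset X$ with $P(E,X)<\infty$.
Then $E$ is indecomposable if and only if $E^\sharp$ is $1$-finely connected.

More generally, the $1$-finely connected components of $E^\sharp$ are the essential connected components of $E$.
The same is true of $E^\sharp\setminus N$ whenever $\cH(N)=0$.
\end{theorem}

The theorem of \cite{BLP} is the implication (i)$\Rightarrow$(ii) in the next result.
The converse shows that in every PI space that it does not cover, boundary points really have to be added.

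\begin{theorem}\label{thm:converse}
For a PI space $(X,d,\frm)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has the two-sidedness property.
\item For every set $E$ of finite perimeter, the $1$-finely connected components of $\fint I_E$ are the essential
connected components of $E$.
\item Every indecomposable set agrees a.e.\ with a $1$-finely open, $1$-finely connected set.
\end{enumerate}
\end{theorem}

The two-sidedness property is known for ${\sf RCD}(K,N)$ spaces \cite{BPR} and for Carnot groups \cite{BLP}.
In \cite[Section 2.4]{BLP} it is asked whether it also holds in ${\sf CD}(K,N)$ spaces, or even in ${\sf MCP}(K,N)$ spaces.
We answer this in the PI setting of that paper, with no non-branching assumption.

\begin{theorem}\label{thm:MCP}
Let $K\in\R$ and $1\le N<\infty$. Every PI space satisfying ${\sf MCP}(K,N)$ has the two-sidedness property, and in such a
space $E^\sharp=\fint I_E$ for every set $E$ of finite perimeter.
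Moreover, every ${\sf CD}(K,N)$ space has the two-sidedness property.
\end{theorem}

The Poincar\'e inequality is automatic, at least locally, in ${\sf CD}(K,N)$ spaces \cite{R1,R2} and in non-branching
${\sf MCP}(K,N)$ spaces \cite{vR}. We do not know whether it follows from ${\sf MCP}(K,N)$ in general.

Our proofs do not rely on the results of \cite{BLP}; in particular, we do not need a Cartan property.
From \cite{L-decom} we borrow the observation that additivity of the perimeter forces the minimum of two optimal
approximating sequences to have small energy.
Quasiconnectedness is a classical notion of potential theory, see \cite{Fug,AL,BB-UR}, and it is related to the
quasi-components of \cite[Section 7]{BLP}.
For strict approximation from the inside in Euclidean spaces, see \cite{Sch,CT}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains the definitions, the known results that we use, and two examples.
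In Section \ref{sec:kernel} we construct the kernel and prove Theorem \ref{thm:general}.
We study the components of $\fint I_E$ in Section \ref{sec:pieces}, and in Section \ref{sec:main} we glue them together
to obtain Theorem \ref{thm:PI}.
Theorems \ref{thm:converse} and \ref{thm:MCP} are proved in Sections \ref{sec:converse} and \ref{sec:MCP}.

\section{Notation and definitions}\label{sec:prelim}

In this section we fix the notation and state the results from the literature that are needed later.

\subsection{Perimeter and strict convergence}

We always assume that $(X,d)$ is complete and separable, and that $\frm$ is a Borel regular outer measure that is finite on
bounded sets. Balls $B(x,r)$ are open.
We fix a finite measure $\frm'\le\frm$ with the same null sets as $\frm$.
For functions with values in $[0,1]$, convergence in $L^1_{\loc}(X)$ is equivalent to convergence in $L^1(\frm')$, and to
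convergence in $L^1$ on every bounded set.

We denote by $g_u$ the minimal $1$-weak upper gradient of $u$, and by $N^{1,1}(X)$ the Newton-Sobolev space; see \cite{BB}.
Recall that $g_u=0$ a.e.\ on each level set of $u$, and that $\int g_u\dd\frm$ is the infimum of $\int g\dd\frm$ over
the upper gradients $g$ of $u$.
The \textbf{total variation} of $u\in L^1_{\loc}(X)$ in an open set $\Om$ is
\[
\|Du\|(\Om):=\inf\Big\{\liminf_{i\to\infty}\int_\Om g_{u_i}\dd\frm\colon
u_i\in \mathrm{Lip}_{\loc}(\Om),\ u_i\to u\textrm{ in }L^1_{\loc}(\Om)\Big\}.
\]
The \textbf{perimeter} of a measurable set $E$ is $P(E,\cdot):=\|D\chi_E\|$, and we abbreviate $P(E):=P(E,X)$.

For the following standard facts, see \cite{M,AD,APS}.
The total variation extends to an outer regular Borel measure, and on open sets it is lower semicontinuous under
$L^1_{\loc}$-convergence. The \textbf{coarea formula} $\|Du\|(X)=\int_\R P(\{u>t\})\dd t$ holds.
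We have $P(X\setminus E,\cdot)=P(E,\cdot)$ and
\begin{equation}\label{eq:submod}
P(E\cap F,\cdot)+P(E\cup F,\cdot)\le P(E,\cdot)+P(F,\cdot).
\end{equation}
By lower semicontinuity and outer regularity, it follows that
\begin{equation}\label{eq:subadd}
P\Big(\bigcup_j E_j,\cdot\Big)\le\sum_j P(E_j,\cdot)\qquad\textrm{whenever }\sum_j P(E_j)<\infty.
\end{equation}

Given a set $E$ of finite perimeter, we say that $E_k\to E$ \textbf{strictly} if $\frm'(E_k\Delta E)\to0$ and $P(E_k)\to P(E)$.
In this case, lower semicontinuity and the portmanteau theorem give
\begin{equation}\label{eq:narrow}
\int_X\eta\dd P(E_k,\cdot)\to\int_X\eta\dd P(E,\cdot)\qquad\textrm{for all bounded continuous }\eta.
\end{equation}
The same convergence holds for the measures $g_{u_i}\frm$, if the sequence $(u_i)$ is optimal in the definition of $P(E)$.

By a \textbf{cutoff function} we mean a Lipschitz function $\eta\colon X\to[0,1]$ that is constant outside a bounded set.
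The Leibniz rule \cite[Lemma 2.18]{BB}, applied to optimal sequences, gives for sets $E,F$ of finite perimeter
\begin{equation}\label{eq:Leibniz}
\|D(\eta\chi_E+(1-\eta)\chi_F)\|(X)\le\int_X\eta\dd P(E,\cdot)+\int_X(1-\eta)\dd P(F,\cdot)+\int_{E\Delta F}g_\eta\dd\frm.
\end{equation}
Taking $F=\emptyset$ and using the coarea formula, we find $t\in(0,1)$ with
\begin{equation}\label{eq:cut}
P(E\cap\{\eta>t\})\le\int_X\eta\dd P(E,\cdot)+\int_E g_\eta\dd\frm.
\end{equation}

\subsection{Indecomposable sets and quasiconnected sets}

Let $E$ be a set of finite perimeter. A partition $\{F,G\}$ of $E$ into measurable sets, understood up to $\frm$-negligible sets,
is \textbf{additive} if $P(E)=P(F)+P(G)$. By \eqref{eq:submod}, we then also have $P(E,\cdot)=P(F,\cdot)+P(G,\cdot)$.
The set $E$ is \textbf{indecomposable} if in every additive partition, one of the two sets is $\frm$-negligible.

For $A\subset X$ we define
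\[
\capa(A):=\inf\{\frm'(W)+P(W)\colon W\supset A\textrm{ is open}\}.
\]
This is a version of the $\BV$-capacity of \cite{HaKi}, and by \eqref{eq:subadd} it is countably subadditive.
Note that $\capa(A_k)\to0$ if and only if there are open sets $W_k\supset A_k$ with $W_k\to\emptyset$ strictly.
Thus the following notions do not depend on the choice of $\frm'$.

\begin{definition}
A set $A\subset X$ is \textbf{polar} if $\capa(A)=0$.
A subset $A$ of a set $S\subset X$ is \textbf{quasiclopen in} $S$ if there are open sets $W_k\to\emptyset$ strictly
such that the restriction of $\chi_A$ to each $S\setminus W_k$ is continuous.
The set $S$ is \textbf{quasiconnected} if for every such $A$, either $A$ or $S\setminus A$ is polar.
\end{definition}

\subsection{PI spaces}

We call $X$ a \textbf{PI space} if it has at least two points and there are constants $C_d,C_P,\lambda\ge1$ such that
\[
0<\frm(B(x,2r))\le C_d\frm(B(x,r))\quad\textrm{and}\quad
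\int_{B(x,r)}|u-u_{B(x,r)}|\dd\frm\le C_Pr\int_{B(x,\lambda r)}g\dd\frm
\]
for all balls, all $u\in L^1_{\loc}(X)$, and all upper gradients $g$ of $u$; here $u_B$ is the mean value of $u$ in $B$.
In this subsection and the next, $X$ is a PI space.

The \textbf{codimension-one Hausdorff measure} is $\cH:=\lim_{R\to0}\cH_R$, where $\cH_R(A)$ is the infimum of
$\sum_j\frm(B(x_j,r_j))/r_j$ over countable covers of $A$ by balls with $r_j\le R$.
We write $A\subH A'$ if $\cH(A\setminus A')=0$, and $A\eqH A'$ if $\cH(A\Delta A')=0$.
If $\sigma$ is a finite Borel measure and $\sigma(A)=0$, the $5$-covering theorem gives, as in \cite[Theorem 2.4.3]{AT},
\begin{equation}\label{eq:density}
\lim_{r\to0}\frac{r\,\sigma(B(x,r))}{\frm(B(x,r))}=0\qquad\textrm{for }\cH\textrm{-a.e.\ }x\in A.
\end{equation}

Let $\Theta(E,x,r):=\frm(E\cap B(x,r))/\frm(B(x,r))$.
The \textbf{measure-theoretic interior} $I_E$ and \textbf{exterior} $O_E$ consist of the points where $\Theta(E,x,r)$ tends to
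$1$ and to $0$, respectively, as $r\to0$. The \textbf{measure-theoretic boundary} is $\partial^*E:=X\setminus(I_E\cup O_E)$.
We denote by $\Sigma_\gamma E$ the set where both $E$ and $X\setminus E$ have lower density at least $\gamma$.
By \cite[Theorems 5.3 and 5.4]{A1} and \cite[Theorem 4.6]{AMP}, there are $\alpha,\gamma>0$ such that every set $E$ of finite
perimeter satisfies
\begin{equation}\label{eq:repr}
\alpha\cH(A\cap\partial^*E)\le P(E,A)\le C_d\cH(A\cap\partial^*E)\ \textrm{ for Borel }A,
\qquad \partial^*E\eqH\Sigma_\gamma E.
\end{equation}
Conversely, by \cite[Theorem 1.1]{L-Fedchar}, for measurable $E$ we have
\begin{equation}\label{eq:Federer}
\cH(\partial^*E)<\infty\quad\Longrightarrow\quad P(E)<\infty.
\end{equation}
The Poincar\'e inequality and the Sobolev inequality \cite[Theorem 5.51]{BB} give the isoperimetric inequalities
\begin{gather}
\min\{\frm(B(x,r)\cap E),\frm(B(x,r)\setminus E)\}\le 2C_Pr P(E,B(x,\lambda r)),\label{eq:reliso}\\
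\frm(E)\le C_SrP(E)\qquad\textrm{if }E\subset B(x,r)\textrm{ and }r<\tfrac14\diam X.\label{eq:iso}
\end{gather}

\begin{theorem}[{\cite[Theorem 1.1]{L-decom}}]\label{thm:decomposition}
In a PI space, every set $E$ of finite perimeter has an at most countable partition $\{E_j\}_j$ into indecomposable sets of positive
measure with $P(E)=\sum_jP(E_j)$. It is unique up to $\frm$-negligible sets.
\end{theorem}

These sets $E_j$ are the \textbf{essential connected components} of $E$.

The space has the \textbf{two-sidedness property} if $\partial^*A_1\cap\partial^*A_2\subH I_{A_1\cup A_2}$ for all disjoint sets
$A_1,A_2$ of finite perimeter. Equivalently, every partition $\{A_1,A_2,A_3\}$ of $X$ into sets of finite perimeter satisfies
\begin{equation}\label{eq:twosided}
\cH(\partial^*A_1\cap\partial^*A_2\cap\partial^*A_3)=0.
\end{equation}

\subsection{Capacities and the \texorpdfstring{$1$}{1}-fine topology}

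The \textbf{$1$-capacity} $\capa_1(A)$ is the infimum of $\|u\|_{N^{1,1}(X)}$ over functions with $u\ge1$ in $A$.
The capacity $\capa_{\BV}(A)$ is the infimum of $\|u\|_{L^1(X)}+\|Du\|(X)$ over functions with $u\ge1$ in a neighborhood of $A$.
By \cite[Theorems 4.3 and 5.1]{HaKi},
\begin{equation}\label{eq:HaKi}
\capa_1\textrm{ and }\capa_{\BV}\textrm{ are comparable, and have the same null sets as }\cH.
\end{equation}
The \textbf{variational $1$-capacity} $\rcapa_1(A,\Om)$ is the infimum of $\int_Xg_u\dd\frm$ over $u\in N^{1,1}(X)$ with
$u\ge1$ in $A$ and $u=0$ outside $\Om$. If $A\subset B(x,r)$ and $\Om=B(x,2r)$, the infimum does not change if we require
$u\ge 1$ in a neighborhood of $A$, see \cite[Section 6.3]{BB}. In this case we also have $\rcapa_1(A,\Om)\le C_d\cH(A)$,
as is seen by using cutoff functions associated with a cover of $A$.
Moreover, if $u\in\BV(X)$ has compact support in $\Om$ and approximate limit $1$ at every point of $A$, then
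\cite[Theorem 5.7]{L-SS} gives
\begin{equation}\label{eq:BVcap}
\rcapa_1(A,\Om)\le C\|Du\|(X),\qquad C=C(C_d,C_P,\lambda).
\end{equation}

\begin{definition}
A set $A$ is \textbf{$1$-thin} at $x$ if
\[
\lim_{r\to0}r\,\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{\frm(B(x,r))}=0.
\]
The \textbf{$1$-base} $b_1A$ consists of the points where this fails. A set $U$ is \textbf{$1$-finely open} if
$U\cap b_1(X\setminus U)=\emptyset$. These sets form the \textbf{$1$-fine topology} (see \cite{L-FC}), in which we denote
interior and closure by $\fint A$ and $\overline A^1$.
\end{definition}

Clearly $b_1(A\cup A')=b_1A\cup b_1A'$, and $b_1N=\emptyset$ if $\cH(N)=0$. We will use the following facts.
\begin{enumerate}
\item[(F1)] If $A$ is $1$-thin at $x$, then $x\in O_A$. Also, $\overline A^1=A\cup b_1A$. See \cite[Lemma 3.1, Corollary 3.5]{L-Fed}.
\item[(F2)] We have $\capa_1(\overline A^1)=\capa_1(A)$, and $\rcapa_1(\overline A^1\cap\Om,\Om)=\rcapa_1(A,\Om)$ for $A\subset\Om$,
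see \cite[Proposition 3.3]{L-Fed}. Hence $b_1(b_1A)\subset b_1A$, and so $b_1A$ is $1$-finely closed.
\item[(F3)] If $U$ is $1$-finely open, there are open sets $W$ with $\capa_1(W)$ arbitrarily small such that $U\cup W$ is open;
in particular $U$ is measurable. Moreover, every set $A$ satisfies $A\subH b_1A$.
These are \cite[Corollary 6.12]{L-CK} and the fine Kellogg property of the same paper.
\item[(F4)] If $P(E)<\infty$, then $\fint I_E\eqH I_E$ and $\overline{I_E}^1\eqH I_E\cup\partial^*E$, see \cite[Theorem 1.1]{L-Fed}.
\item[(F5)] If $\Gamma$ is Borel and $\cH(\Gamma)<\infty$, then $b_1\Gamma\eqH\Gamma$. One inclusion is in (F3), and the other follows from
\eqref{eq:density} with $\sigma=\cH|_\Gamma$.
\end{enumerate}

\subsection{Motivating examples}

The following examples indicate which boundary points a representative has to contain.

\begin{example}
Let $X$ consist of $n\ge3$ half-lines glued at a point $o$, with the length metric and the length measure.
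Here the $1$-fine topology is the metric topology.
Let $E$ be the union of $k$ of the open half-lines, where $2\le k<n$. Then $P(E)=\min\{k,n-k\}$, and $E$ is indecomposable exactly when
$k>n/2$. So $o$ should belong to the representative exactly when $k>n/2$.
Closed sets that avoid $o$ and converge to $E$ have perimeter at least $k$ in the limit.
Thus $k>n/2$ is also the condition under which $o$ is needed for a strict approximation by closed sets.
\end{example}

\begin{example}
One cannot decide this by looking at measure densities. Take $n=3$ and $k=2$ above, and put the weight $3$ on the half-line
not contained in $E$. Then $P(E)=2$ and $E$ is decomposable.
Now lower the weight to $1$ on the intervals $[2^{-j},2^{-j}+4^{-j}]$, $j\ge 2$, of that half-line.
Then $P(E)=1$ and $E$ is indecomposable. The two PI spaces have the same $1$-fine topology, and in both of them $E$ has density $2/5$ at $o$.
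\end{example}

\textbf{Standing assumptions:} In Section \ref{sec:kernel}, $X$ is only assumed to be complete and separable, with $\frm$ finite on bounded sets.
In Sections \ref{sec:pieces}--\ref{sec:converse} it is a PI space. The symbol $E$ always denotes a set of finite perimeter.

\section{The kernel of a set of finite perimeter}\label{sec:kernel}

In this section we prove Theorem \ref{thm:general}. We begin with some ways of producing strictly convergent sequences.

\begin{lemma}\label{lem:strict}
Suppose $E_k\to E$, $E_k'\to E$, and $W_k\to\emptyset$ strictly.
\begin{enumerate}[(i)]
\item The sets $E_k\cap E_k'$, $E_k\cup W_k$, and $E_k\setminus W_k$ converge strictly to $E$.
\item After passing to a subsequence, $\bigcup_{i\ge k}E_i$ and $\bigcap_{i\ge k}E_i$ converge strictly to $E$.
\item Let $f_k\colon X\to[0,1]$ satisfy $f_k\to\chi_E$ in $L^1_{\loc}(X)$ and $\limsup_k\|Df_k\|(X)\le P(E)$.
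After passing to a subsequence, $\{f_k>t\}$ and $\{f_k\ge t\}$ converge strictly to $E$ for a.e.\ $t\in(0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) follows from \eqref{eq:submod} and lower semicontinuity.

(ii) By lower semicontinuity there are numbers $\delta_k\searrow0$ such that $P(F)\ge P(E)-2^{-k}$ whenever $\frm'(F\Delta E)\le\delta_k$.
Pass to a subsequence with
\[
\sum_{i\ge k}\frm'(E_i\Delta E)\le\delta_k\quad\textrm{and}\quad P(E_k)\le P(E)+2^{-k}\qquad\textrm{for all }k.
\]
Fix $n$ and let $M_l:=E_l\cup\dots\cup E_n$. For $l<n$ we have $\frm'((E_l\cap M_{l+1})\Delta E)\le\delta_l$, and so
\[
P(M_l)\le P(M_{l+1})+P(E_l)-P(E_l\cap M_{l+1})\le P(M_{l+1})+2^{1-l}.
\]
Thus $P(M_k)\le P(E_n)+2^{2-k}$. Letting $n\to\infty$, we get $P(\bigcup_{i\ge k}E_i)\le P(E)+2^{2-k}$.
This proves the claim for unions. The same argument for the complements gives the claim for intersections.

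(iii) For every $t\in(0,1)$ we have $\{f_k>t\}\to E$ in $L^1_{\loc}(X)$. Hence $p_k(t):=P(\{f_k>t\})$ satisfies $\liminf_kp_k(t)\ge P(E)$.
The coarea formula gives $\limsup_k\int_0^1p_k\dd t\le P(E)$. Therefore $p_k\to P(E)$ in $L^1(0,1)$, and a subsequence converges a.e.
Finally, for all but countably many $t$, all the sets $\{f_k=t\}$ are $\frm$-negligible.
\end{proof}

\begin{lemma}\label{lem:sandwich}
There are an increasing sequence of closed sets $C_k$ and a decreasing sequence of open sets $\Om_k$, both converging strictly to $E$, such that
$\bigcup_kC_k\subset\bigcap_k\Om_k$.
\end{lemma}
\begin{proof}
Take locally Lipschitz functions $u_i\colon X\to[0,1]$ that are optimal in the definition of $P(E)$.
By Lemma \ref{lem:strict}(iii) and (ii), for a subsequence and for suitable $0<t<s<1$ we can take
$C_k:=\bigcap_{i\ge k}\{u_i\ge s\}$ and $\Om_k:=\bigcup_{i\ge k}\{u_i>t\}$.
\end{proof}

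By monotonicity, both $\bigcup_kC_k$ and $\bigcap_k\Om_k$ agree a.e.\ with $E$.

The next lemma says that on the set where two strict approximations disagree, the capacity is controlled by the finite measure $P(E,\cdot)$.
This is what makes it possible to find a smallest representative.

\begin{lemma}\label{lem:polar}
Suppose that open sets $\Om_k$ and closed sets $C_k$ both converge strictly to $E$.
If $A\subset\bigcap_k(\Om_k\setminus C_k)$ and $P(E,A)=0$, then $A$ is polar.
\end{lemma}
\begin{proof}
The sets $H_k:=\Om_k\setminus C_k$ are open, $\frm'(H_k)\to0$, and $P(H_k,\cdot)\le P(\Om_k,\cdot)+P(C_k,\cdot)$.
Let $\eta$ be a cutoff function. For each $t\in(0,1)$, the open set $H_k\cap\{\eta>t\}$ contains $A\cap\{\eta=1\}$.
Applying \eqref{eq:cut} to $H_k$ and then using \eqref{eq:narrow}, we get
\begin{equation}\label{eq:capeta}
\capa(A\cap\{\eta=1\})\le2\int_X\eta\dd P(E,\cdot).
\end{equation}
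Let $\Om\supset A$ be open. Fix $x_0\in X$, and define
\[
\delta(x):=\min\{d(x,X\setminus\Om),(1+d(x,x_0))^{-1}\}.
\]
Let $\psi\colon\R\to[0,1]$ be Lipschitz, with $\psi=1$ on $[0,1]$ and $\psi=0$ outside $(-1,2)$.
Then $\eta_n:=\psi(n+\log_2\delta)$, $n\ge0$, extended by zero outside $\Om$, are cutoff functions.
They satisfy $\sum_n\eta_n\le3\chi_\Om$ and $\bigcup_n\{\eta_n=1\}=\Om$.
Summing \eqref{eq:capeta} over $n$ gives $\capa(A)\le6P(E,\Om)$, which can be made arbitrarily small.
\end{proof}

\begin{definition}
A set $S\subset X$ is \textbf{admissible} for $E$ if there are closed sets $C_k\subset S$ that converge strictly to $E$.
A \textbf{kernel} of $E$ is an admissible set $K_E$ such that $K_E\setminus S$ is polar for every admissible $S$.
\end{definition}

Any two kernels differ by a polar set. Conversely, by Lemma \ref{lem:strict}(i), modifying a kernel in a polar set gives a kernel.

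\begin{theorem}\label{thm:existence}
The set $E$ has a kernel that is a countable union of closed sets. Every kernel agrees a.e.\ with $E$.
\end{theorem}
\begin{proof}
Let $a$ be the infimum of $P(E,\bigcup_kC_k)$ over all increasing sequences of closed sets $C_k$ converging strictly to $E$.
Picking one set from each member of a minimizing sequence, we find closed sets $D_i\to E$ strictly with $P(E,D_i)\le a+1/i$.
By Lemma \ref{lem:strict}(ii), we can assume that $\bigcap_{i\ge k}D_i\to E$ strictly.
Let $C_k^0$ and $\Om_k$ be the sets given by Lemma \ref{lem:sandwich}, and define
\[
C_k:=C_k^0\cap\bigcap_{i\ge k}D_i,\qquad K_E:=\bigcup_kC_k.
\]
The closed sets $C_k$ increase and converge strictly to $E$, and $P(E,C_k)\le a$.
Thus $K_E$ is admissible, it agrees a.e.\ with $E$, and $P(E,K_E)=a$.

Let $S$ be admissible. By Lemma \ref{lem:strict}(ii), there is an increasing sequence of closed sets $C_k'\subset S$ converging strictly to $E$.
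Let $S':=\bigcup_kC_k'$. The sets $C_k\cap C_k'$ converge strictly to $E$ and increase to $K_E\cap S'$.
Hence $P(E,K_E\cap S')\ge a$, that is, $P(E,K_E\setminus S')=0$.
Since $K_E\setminus S'\subset\bigcap_k(\Om_k\setminus C_k')$, this set is polar by Lemma \ref{lem:polar}.
Thus $K_E$ is a kernel. The last claim follows since polar sets are $\frm$-negligible.
\end{proof}

From now on, $K_E$ denotes a Borel kernel of $E$. Although its definition is global, the kernel is a local object.

\begin{proposition}\label{prop:local}
If two sets $E,E'$ of finite perimeter agree a.e.\ in an open set $\Om$, then $(K_E\Delta K_{E'})\cap\Om$ is polar.
\end{proposition}
\begin{proof}
Take closed sets $C_k\subset K_E$ and $C_k'$ converging strictly to $E$ and $E'$, and a cutoff function $\eta$ supported in $\Om$.
The functions $f_k:=\eta\chi_{C_k}+(1-\eta)\chi_{C_k'}$ are upper semicontinuous and converge to $\chi_{E'}$.
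By \eqref{eq:Leibniz} and \eqref{eq:narrow}, we have $\limsup_k\|Df_k\|(X)\le P(E')$.
For $t\in(0,1)$, the closed sets $\{f_k\ge t\}$ are contained in $K_E\cup\{\eta<1\}$. By Lemma \ref{lem:strict}(iii), the latter set is admissible for $E'$.
Hence $(K_{E'}\setminus K_E)\cap\{\eta=1\}$ is polar.
Countably many sets $\{\eta=1\}$ cover $\Om$, and the roles of $E$ and $E'$ can be exchanged.
\end{proof}

\begin{theorem}\label{thm:splittings}
A partition $\{F,G\}$ of $E$ is additive if and only if $F$ agrees a.e.\ with a set that is quasiclopen in $K_E$.
Moreover, every $\frm$-negligible quasiclopen subset of $K_E$ is polar.
\end{theorem}
\begin{proof}
\textbf{Part 1.} Suppose $P(E)=P(F)+P(G)$. Let $C_k^F,\Om_k^F$ and $C_k^G,\Om_k^G$ be given by Lemma \ref{lem:sandwich} for $F$ and $G$.
Put $S_F:=\bigcup_kC_k^F$ and $S_G:=\bigcup_kC_k^G$. Since
\[
\limsup_{k\to\infty} P(C_k^F\cup C_k^G)\le P(F)+P(G)=P(E),
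\]
the set $S_F\cup S_G$ is admissible for $E$. Hence $N:=K_E\setminus(S_F\cup S_G)$ is polar.

The open sets $W_k:=\Om_k^F\cap\Om_k^G$ satisfy $\frm'(W_k)\to0$. By \eqref{eq:submod} and lower semicontinuity,
\[
\limsup_{k\to\infty}P(W_k)\le P(F)+P(G)-\liminf_{k\to\infty}P(\Om_k^F\cup\Om_k^G)\le0.
\]
In $(S_F\cup S_G)\setminus W_k$, the set $S_F$ is the trace of the open set $\Om_k^F$, and its complement is the trace of $\Om_k^G$.
So $\chi_{S_F}$ is continuous there. Adding to the sets $W_k$ open neighborhoods of $N$ that converge strictly to $\emptyset$, we see that
$K_E\cap S_F$ is quasiclopen in $K_E$. This set agrees a.e.\ with $F$.

\textbf{Part 2.} Suppose $A$ is quasiclopen in $K_E$, with corresponding open sets $W_k$. In particular, $A$ is measurable.
Take closed sets $C_k\subset K_E$ converging strictly to $E$. The closed sets $D_k:=C_k\setminus W_k$ also converge strictly to $E$.
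Since $\chi_A$ is continuous on $D_k$, the sets $D_k\cap A$ and $D_k\setminus A$ are closed, and so they have disjoint open neighborhoods $\Om$ and $\Om'$.
The set $D_k\cap A$ coincides with $D_k$ in $\Om$, and has no perimeter in its own open complement.
Thus $P(D_k\cap A)=P(D_k,\Om)$, and likewise $P(D_k\setminus A)=P(D_k,\Om')$. Consequently
\begin{equation}\label{eq:separated}
P(D_k\cap A)+P(D_k\setminus A)\le P(D_k).
\end{equation}
By lower semicontinuity $P(A)+P(E\setminus A)\le P(E)$, and the opposite inequality follows from \eqref{eq:submod}.

If in addition $\frm(A)=0$, then \eqref{eq:separated} shows that $D_k\setminus A\to E$ strictly.
Hence $K_E\setminus A$ is admissible, and so $A$ is polar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Combine Theorems \ref{thm:existence} and \ref{thm:splittings}.
\end{proof}

\section{The finely connected components of the fine interior}\label{sec:pieces}

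From now on $X$ is a PI space, and we abbreviate $U:=\fint I_E$. In this section we describe the $1$-finely connected components of $U$.
That they are $1$-finely open and have summable perimeters was proved in \cite[Section 4]{BLP} by means of a strong Cartan property.
Their stability under the removal of negligible sets was proved in \cite[Section 6]{BLP}.
We give a short direct argument, which also yields the additional information that we need.

\begin{definition}
A measurable set $G$ with $\frm(G\setminus E)=0$ is a \textbf{piece} of $E$ if $\cH(\partial^*G\cap I_E)=0$.
\end{definition}

A piece satisfies $\partial^*G\subH\partial^*E$, and so it has finite perimeter by \eqref{eq:Federer}.
Finite unions, intersections, and differences of pieces are pieces, and $E$ itself is a piece.

\begin{lemma}\label{lem:dichotomy}
Let $x\in U$. There are $r_0>0$ and a function $\omega$ with $\lim_{r\to0}\omega(r)=0$ such that every piece $G$ of $E$ satisfies one of the following:
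\begin{enumerate}[(a)]
\item $\Theta(G,x,r)\le\omega(r)$ for all $r\le r_0$;
\item $\Theta(G,x,r)\ge1-\omega(r)$ for all $r\le r_0$.
\end{enumerate}
In case (a), the set $I_G$ is $1$-thin at $x$.
\end{lemma}
\begin{proof}
Write $B_r:=B(x,r)$. By $o(1)$ we denote quantities that tend to zero as $r\to0$, at a rate independent of $G$.

The set $X\setminus I_E$ is $1$-thin at $x$. Apply the coarea formula to an almost optimal function for $\rcapa_1(B_r\setminus I_E,B_{2r})$ that is
at least $1$ in a neighborhood of $B_r\setminus I_E$. For each small $r$, this gives a set $W_r\subset B_{2r}$ whose interior contains $B_r\setminus I_E$, with
\[
P(W_r)\le o(1)\frac{\frm(B_r)}r,\qquad\textrm{and so}\qquad\frm(W_r)\le o(1)\frm(B_r)\quad\textrm{by }\eqref{eq:iso}.
\]
Let $H_r:=G\cup W_r$. The set $\partial^*H_r$ is contained in $\partial^*G\cup\partial^*W_r$, and it does not meet the interior of $W_r$.
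Since $G$ is a piece, it follows that $\partial^*H_r\cap B_r\subH\partial^*W_r$. By \eqref{eq:repr},
\begin{equation}\label{eq:Hr}
P(H_r,B_r)\le\frac{C_d}{\alpha}P(W_r)\le o(1)\frac{\frm(B_r)}r.
\end{equation}
Apply \eqref{eq:reliso} to $H_{\lambda r}$ in the ball $B_r$. Since $\frm(W_{\lambda r})\le o(1)\frm(B_r)$, we get
\[
\min\{\Theta(G,x,r),1-\Theta(G,x,r)\}\le\omega(r),
\]
where $\omega(r)\to0$ and $\omega$ does not depend on $G$.
Choose $r_0$ so small that this holds with $\omega<1/(C_d+1)$ on $(0,r_0]$.
If $r/2\le s\le r\le r_0$, then
\[
\Theta(G,x,s)\le C_d\Theta(G,x,r)\quad\textrm{and}\quad1-\Theta(G,x,s)\le C_d(1-\Theta(G,x,r)).
\]
Hence the minimum above is attained by the same term for $s$ as for $r$. Thus (a) or (b) holds.

Suppose (a) holds, so that $\frm(H_r\cap B_r)\le o(1)\frm(B_r)$.
Let $\eta$ be a $4/r$-Lipschitz cutoff function with $\eta=1$ in $B_{r/2}$ and $\eta=0$ outside $B_{3r/4}$.
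By \eqref{eq:BVcap} with $u=\eta\chi_{H_r}$, followed by \eqref{eq:Leibniz} and \eqref{eq:Hr},
\[
\rcapa_1(I_G\cap B_{r/2},B_r)\le C\Big(P(H_r,B_r)+\frac4r\frm(H_r\cap B_r)\Big)\le o(1)\frac{\frm(B_r)}r.
\]
Thus $I_G$ is $1$-thin at $x$.
\end{proof}

\begin{proposition}\label{prop:components}
The set $U$ has at most countably many $1$-finely connected components $V_j$. Each $V_j$ is $1$-finely open, and $V_j\setminus N$ is $1$-finely
connected whenever $\cH(N)=0$. Up to $\frm$-negligible sets, the pieces of $E$ are exactly the unions $V_J:=\bigcup_{j\in J}V_j$, and
\begin{equation}\label{eq:bdryunion}
\partial^*V_J\subH\bigcup_{j\in J}\partial^*V_j\subH\partial^*E\qquad\textrm{for every index set }J.
\end{equation}
Finally, $\cH$-a.e.\ point belongs to only finitely many of the sets $\partial^*V_j$.
\end{proposition}
\begin{proof}
We first draw two conclusions from Lemma \ref{lem:dichotomy}.
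If $G$ is a piece, then $U\subset I_G\cup I_{E\setminus G}$, and $I_{E\setminus G}$ is $1$-thin at every point of $U\cap I_G$.
Hence $U\cap I_G$ is $1$-finely open.
Next, suppose that pieces $G_n$ converge in $L^1_{\loc}(X)$ to a set $G$. At each $x\in U$, one of the alternatives (a), (b) holds for infinitely many $G_n$,
and then also for $G$. Thus $\partial^*G\cap U=\emptyset$, and $G$ is a piece by (F4). If $x\in U$ lies in every $I_{G_n}$, then $x\in I_G$.

Fix $x\in U$. The pieces $G$ with $x\in I_G$ are closed under finite intersections and, as we just saw, under decreasing limits.
So one of them, say $G_x$, minimizes $\frm'$. If $G_x$ is partitioned into two pieces, then one of them has density $1$ at $x$,
and the other is $\frm$-negligible by minimality. In other words,
\begin{equation}\label{eq:atom}
\textrm{for every piece }G,\quad\textrm{either }\frm(G_x\cap G)=0\textrm{ or }\frm(G_x\setminus G)=0.
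\end{equation}
In particular, any two of the $1$-finely open sets $U\cap I_{G_x}$ are equal or disjoint.
They cover $U$ and have positive measure, so there are at most countably many of them; call them $V_j$.
Every $V_J$ is a limit of finite unions of pieces, and hence a piece. By \eqref{eq:atom}, every piece agrees a.e.\ with some $V_J$.

Let $\cH(N)=0$. Suppose that the $1$-finely open set $V_j\setminus N$ is the union of two disjoint nonempty $1$-finely open sets $A$ and $A'$.
By (F1), both have positive measure, and $\partial^*A$ meets none of the sets $A$, $A'$, $U\setminus V_j$.
Thus $A$ is a piece, contradicting \eqref{eq:atom}. Hence $V_j\setminus N$ is $1$-finely connected.
Taking $N=\emptyset$, we see that the sets $V_j$ are the components of $U$.

As in \cite{BLP}, we note that a point can belong to at most $1/\gamma$ of the sets $\Sigma_\gamma V_j$.
By \eqref{eq:repr}, this gives the last claim, as well as
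$\sum_jP(V_j)\le C_d\gamma^{-1}\cH(\partial^*E)<\infty$.
Now \eqref{eq:bdryunion} follows from \eqref{eq:subadd} and \eqref{eq:repr}.
\end{proof}

\section{The finely connected components of the kernel}\label{sec:main}

In this section we prove Theorem \ref{thm:PI}. First we translate the notions of Section \ref{sec:kernel} to the PI setting.

\begin{lemma}\label{lem:translate}
\begin{enumerate}[(i)]
\item If open sets $W_k$ converge strictly to $\emptyset$, then $\cH(\bigcap_k\overline{W_k}^1)=0$.
\item A set is polar if and only if it is $\cH$-negligible.
\item If $V$ is $1$-finely open, there are open sets $W_k\to\emptyset$ strictly such that each $V\cup W_k$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be a ball and $\eta$ a cutoff function with bounded support, with $\eta=1$ in $B$.
Using the test functions $\eta\chi_{W_k}$, we get $\capa_{\BV}(W_k\cap B)\to0$ from \eqref{eq:Leibniz}.
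Since $\overline{W_k}^1\cap B\subset\overline{W_k\cap B}^1$, claim (i) follows from (F2) and \eqref{eq:HaKi}.
In particular, polar sets are $\cH$-negligible.

By \eqref{eq:HaKi} and (F3), the remaining claims follow once we show that $\capa\le\capa_{\BV}$.
Suppose $\capa_{\BV}(A)<c$. The coarea formula and Cavalieri's principle give a set $H$ that contains an open set $\Om\supset A$ and satisfies $\frm(H)+P(H)<c$.
Let $\Om_k$ be the open sets of Lemma \ref{lem:sandwich} for $H$. Then $\Om_k\cup\Om$ is open, contains $A$, and agrees a.e.\ with $\Om_k$.
Letting $k\to\infty$, we get $\capa(A)\le\frm'(H)+P(H)<c$.
\end{proof}

\begin{proposition}\label{prop:criterion}
We have $I_E\subH K_E\subH I_E\cup\partial^*E$.
A partition $\{F,G\}$ of $E$ into sets of finite perimeter is additive if and only if
\begin{equation}\label{eq:criterion}
\cH(K_E\cap\partial^*F\cap\partial^*G)=0.
\end{equation}
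\end{proposition}
\begin{proof}
By Lemma \ref{lem:translate}(iii) and Lemma \ref{lem:strict}(i), there are open sets $U\cup W_k$ converging strictly to $E$.
There are also closed subsets of $K_E$ converging strictly to $E$. Since $P(E,I_E)=0$, Lemma \ref{lem:polar} shows that $U\setminus K_E$ is polar.
Similarly, Lemma \ref{lem:translate}(iii) applied to $X\setminus\overline{I_E}^1$ gives closed sets $\overline{I_E}^1\setminus W_k'$ converging strictly to $E$.
Thus $\overline{I_E}^1$ is admissible. By (F4), we have proved the first claim.

Suppose $\{F,G\}$ is additive. By Theorem \ref{thm:splittings}, $F$ agrees a.e.\ with a set $A$ that is quasiclopen in $K_E$; let $W_k$ be the corresponding open sets.
By Lemma \ref{lem:translate}(i), $\cH$-a.e.\ $x\in K_E$ lies outside $\overline{W_k}^1$ for some $k$.
Then $\chi_A$ is constant in $B(x,r)\cap K_E\setminus W_k$ for some $r>0$, and $W_k$ has density zero at $x$ by (F1).
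Thus $F$ or $G$ has density zero at $x$, which proves \eqref{eq:criterion}.

Conversely, suppose \eqref{eq:criterion} holds. By (F4), the $1$-finely closed sets $Z_F:=\overline{I_F}^1$ and $Z_G:=\overline{I_G}^1$ satisfy
\[
K_E\subH Z_F\cup Z_G\qquad\textrm{and}\qquad Z_F\cap Z_G\eqH\partial^*F\cap\partial^*G.
\]
By Lemma \ref{lem:translate}(ii) and (iii), there are open sets $W_k\to\emptyset$ strictly such that $Z_F\setminus W_k$ and $Z_G\setminus W_k$ are closed,
and each point of $K_E\setminus W_k$ lies in exactly one of them. So $K_E\cap Z_F$ is quasiclopen in $K_E$.
It agrees a.e.\ with $F$, and thus the partition is additive by Theorem \ref{thm:splittings}.
\end{proof}

A single point of zero capacity can join two components, as happens for two tangent disks in the plane.
For this reason we have to choose the kernel carefully. Let $V_j$ and $V_J$ be as in Proposition \ref{prop:components}.

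\begin{definition}\label{def:sharp}
For a finite nonempty index set $J$, let
\[
\Gamma_J:=K_E\cap\bigcap_{j\in J}\partial^*V_j\qquad\textrm{and}\qquad\Gamma_J^\sharp:=b_1\Gamma_J\setminus b_1(U\setminus V_J).
\]
The \textbf{precise kernel} of $E$ is
\[
E^\sharp:=\fint I_E\cup\bigcup_J\Gamma_J^\sharp.
\]
\end{definition}

Thus we add to $\fint I_E$ the points where finitely many of its components are attached to the kernel and the rest is $1$-thin.
Since $1$-bases are not affected by $\cH$-negligible sets, $E^\sharp$ does not depend on the choice of $K_E$.

\begin{lemma}\label{lem:sharp}
We have $E^\sharp\eqH K_E$. In particular, $E^\sharp$ is a kernel of $E$.
\end{lemma}
\begin{proof}
There are at most countably many sets $J$, so $E^\sharp\subH K_E$ by (F5) and Proposition \ref{prop:criterion}.
For the converse, it is enough to show that $K_E\cap\partial^*E\subH E^\sharp$.
By Proposition \ref{prop:components}, the set $J(x):=\{j\colon x\in\partial^*V_j\}$ is finite and nonempty for $\cH$-a.e.\ $x\in\partial^*E$.
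Fix a finite nonempty $J$, and let
\[
Y:=\{x\in K_E\cap\partial^*E\colon J(x)=J\}.
\]
Then $Y\subset\Gamma_J\subH b_1\Gamma_J$. On the other hand, by (F1), (F4), and \eqref{eq:bdryunion},
\[
b_1(U\setminus V_J)\subH I_{U\setminus V_J}\cup\partial^*(U\setminus V_J)\subH I_E\cup\bigcup_{j\notin J}\partial^*V_j,
\]
and the last set does not meet $Y$. Thus $Y\subH\Gamma_J^\sharp$.
\end{proof}

We call two indices $j\ne k$ \textbf{adjacent} if $\cH(\Gamma_{\{j,k\}})>0$.
Let $\mathcal L$ be the family of classes of the equivalence relation generated by adjacency.

\begin{theorem}\label{thm:classes}
The essential connected components of $E$ are the sets $V_L$, $L\in\mathcal L$.
If $\cH(N)=0$, then the $1$-finely connected components of $E^\sharp\setminus N$ are the sets $(E^\sharp\cap b_1V_L)\setminus N$, $L\in\mathcal L$, and
each of them agrees a.e.\ with the corresponding $V_L$.
\end{theorem}
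\begin{proof}
\textbf{Part 1.} We determine the additive partitions $\{F,G\}$ of $E$.
Since $\partial^*F\cap I_E\subset\partial^*G$, Proposition \ref{prop:criterion} shows that $F$ must be a piece, and so $F=V_J$ a.e.\ for some index set $J$.
For any $J$, by \eqref{eq:bdryunion} we have
\[
K_E\cap\partial^*V_J\cap\partial^*(U\setminus V_J)\eqH\bigcup_{j\in J,\ k\notin J}\Gamma_{\{j,k\}}.
\]
By Proposition \ref{prop:criterion} again, we conclude that
\begin{equation}\label{eq:additive}
\{F,G\}\textrm{ is additive}\quad\Longleftrightarrow\quad F=V_J\textrm{ a.e., where }J\textrm{ is a union of classes}.
\end{equation}
Let $J,J'$ be disjoint unions of classes. By \eqref{eq:submod},
\[
P(U\setminus V_{J\cup J'})+P(E)\le P(U\setminus V_J)+P(U\setminus V_{J'}),
\]
which by \eqref{eq:additive} means that $P(V_J)+P(V_{J'})\le P(V_{J\cup J'})$.
By induction, every finite partial sum of $\sum_{L\in\mathcal L}P(V_L)$ is at most $P(E)$. Together with \eqref{eq:subadd}, this gives
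$P(E)=\sum_{L\in\mathcal L}P(V_L)$.

If $\{F,G\}$ is an additive partition of $V_L$, then
\[
P(F)+P(E\setminus F)\le P(F)+P(G)+P(U\setminus V_L)=P(V_L)+P(U\setminus V_L)=P(E).
\]
By \eqref{eq:additive}, either $F$ or $G$ is $\frm$-negligible. Thus each $V_L$ is indecomposable, and these sets form the partition of Theorem \ref{thm:decomposition}.

\textbf{Part 2.} If $\Gamma_J^\sharp\ne\emptyset$, then $\cH(\Gamma_J)>0$, and so $J$ is contained in a single class.
Thus $E^\sharp$ is the union of the sets
\[
E_L^\sharp:=V_L\cup\bigcup_{J\subset L}\Gamma_J^\sharp,\qquad L\in\mathcal L.
\]
By (F1) we have $V_j\cup\partial^*V_j\subset b_1V_j$. By (F2), it follows that $\Gamma_J^\sharp\subset b_1V_j$ for all $j\in J$. Hence
\begin{equation}\label{eq:inbases}
E_L^\sharp\subset\bigcup_{j\in L}b_1V_j\subset b_1V_L.
\end{equation}
Moreover, $U\setminus V_L$ is $1$-thin at every point of $E_L^\sharp$. At points of $V_L$ this holds because $V_L$ is $1$-finely open, and at points of
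$\Gamma_J^\sharp$ it holds by definition. So $E_L^\sharp\cap b_1V_{L'}=\emptyset$ for $L'\ne L$, and we get
\[
E_L^\sharp=E^\sharp\cap b_1V_L=E^\sharp\setminus b_1(U\setminus V_L).
\]
Since $1$-bases are $1$-finely closed, the sets $E_L^\sharp$ are pairwise disjoint and both open and closed in the relative $1$-fine topology of $E^\sharp$.
They agree a.e.\ with the sets $V_L$, because $\frm(E^\sharp\setminus U)=0$.

It remains to show that $E_L^\sharp\setminus N$ is $1$-finely connected. By \eqref{eq:inbases}, it is the union of the sets
\[
S_j:=(E^\sharp\cap b_1V_j)\setminus N,\qquad j\in L.
\]
Each $S_j$ lies between the $1$-finely connected set $V_j\setminus N$ and its $1$-fine closure, and is therefore $1$-finely connected.
If $j$ and $k$ are adjacent, then $S_j\cap S_k\neq\emptyset$, because $\Gamma_{\{j,k\}}\subH S_j\cap S_k$ by Lemma \ref{lem:sharp}.
Since any two indices in $L$ are joined by a finite chain of adjacent indices, the union is $1$-finely connected.
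\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
This follows from Theorem \ref{thm:classes}. Note that the indecomposability of $E$ and the $1$-fine connectedness of $E^\sharp$ both mean that $\mathcal L$ has at most one element.
\end{proof}

\section{The fine interior suffices only in two-sided spaces}\label{sec:converse}

In this section we prove Theorem \ref{thm:converse}. Here and in the next section, we verify the two-sidedness property by means of the following observation.

\begin{lemma}\label{lem:triangle}
Suppose that for every partition $\{A_1,A_2,A_3\}$ of $X$ into sets of finite perimeter and every nonempty compact set
$T\subset\partial^*A_1\cap\partial^*A_2\cap\partial^*A_3$, we have
\begin{equation}\label{eq:triangle}
P(A_1,T)+P(A_2,T)\le P(A_1\cup A_2,T).
\end{equation}
Then $X$ has the two-sidedness property.
\end{lemma}
\begin{proof}
The right-hand side equals $P(A_3,T)$. Exchanging the roles of $A_1$ and $A_3$ and adding the two inequalities, we get $P(A_2,T)=0$.
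By \eqref{eq:repr} and inner regularity, \eqref{eq:twosided} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
(i)$\Rightarrow$(ii). For $j\ne k$ we have $\partial^*V_j\cap\partial^*V_k\subH I_{V_j\cup V_k}\subset I_E$.
Since $V_j$ is a piece, this intersection is $\cH$-negligible. Thus no two indices are adjacent, and (ii) follows from Theorem \ref{thm:classes}.

(ii)$\Rightarrow$(iii). Take the set $\fint I_E$.

(iii)$\Rightarrow$(i). Consider any set $E$ of finite perimeter and any $L\in\mathcal L$.
The indecomposable set $V_L$ agrees a.e.\ with a $1$-finely open, $1$-finely connected set $V$.
By (F1) we have $V\subset I_E$, hence $V\subset U$, and hence $V$ is contained in a single $V_j$. So every class is a singleton, and by \eqref{eq:additive},
\begin{equation}\label{eq:allpieces}
\textrm{if }G\textrm{ is a piece of a set }E\textrm{ of finite perimeter, then }\{G,E\setminus G\}\textrm{ is additive}.
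\end{equation}

Let $A_1,A_2,A_3$ and $T$ be as in Lemma \ref{lem:triangle}. We will separate $A_1$ from $A_2$ away from $T$.
For $n\in\mathbb Z$, let
\[
Z_n:=\{x\in\partial^*A_1\colon2^n\le d(x,T)<2^{n+1}\}.
\]
Cover $Z_n$ by balls that meet $Z_n$ and have radii $r\le2^{n-3}$, in such a way that the sum of the quantities $\frm(B)/r$ is at most $\cH(Z_n)+2^{-|n|}$.
By the coarea formula, each radius can be enlarged by a factor of at most $2$ so that the new ball has perimeter at most $C_d\frm(B)/r$.
In total we obtain balls $B_l=B(x_l,r_l)$ covering $\partial^*A_1\setminus T$, with
\[
2r_l\le d(x_l,T),\qquad\sum_l\frac{\frm(B_l)}{r_l}<\infty,\qquad\sum_lP(B_l)<\infty.
\]
The open set $W:=\bigcup_lB_l$ has finite perimeter.
Let $\sigma:=\sum_lr_l^{-1}\frm(B_l)\delta_{x_l}$, so that $\sigma(T)=0$.
If $x\in T$ and $B_l$ meets $B(x,r)$, then $r_l<r$ and $x_l\in B(x,2r)$. Thus $\frm(W\cap B(x,r))\le r\sigma(B(x,2r))$, and \eqref{eq:density} gives $T\subH O_W$.
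By \eqref{eq:repr}, every set $A$ of finite perimeter then satisfies $P(A\cap W,T)=0$, and so by \eqref{eq:submod},
\begin{equation}\label{eq:unchanged}
P(A\setminus W,T)=P(A,T).
\end{equation}

Let $E:=(A_1\cup A_2)\setminus W$ and $G:=A_1\setminus W$. Suppose there is a point $x\in\partial^*G\cap I_E$.
Then $x\in O_W$, so that $x\notin W$ and $x\in\partial^*A_1$. Also $x\in O_{A_3}$, so that $x\notin T$.
This contradicts $\partial^*A_1\setminus T\subset W$. Thus $G$ is a piece of $E$, and \eqref{eq:allpieces} gives
\[
P(A_1\setminus W,T)+P(A_2\setminus W,T)=P((A_1\cup A_2)\setminus W,T).
\]
By \eqref{eq:unchanged} we get \eqref{eq:triangle}, and Lemma \ref{lem:triangle} gives (i).
\end{proof}

\section{The measure contraction property implies two-sidedness}\label{sec:MCP}

In this section we prove Theorem \ref{thm:MCP}. The idea is that under the measure contraction property, removing from $E$ a ball in which $E$ has small density
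hardly increases the perimeter. Almost all of $\partial^*E$ can be covered by disjoint balls of this kind.

We assume that $X$ is a geodesic space with at least two points, that $\frm$ has full support, and that ${\sf MCP}(K,N)$ holds in the sense of Ohta \cite{Oh}.
We also assume the doubling and Poincar\'e inequalities, but only for balls of bounded radius.
This is enough for the two consequences of them that we need, since their proofs only involve such balls.
One is \eqref{eq:repr}. The other comes from the Sobolev-Poincar\'e inequality, which in a geodesic space holds without enlarging the ball, see \cite[Section 9]{HaKo}:
there are $C_I,Q>1$ such that for $B=B(y,s)$ with $s\le1$ and $\Theta(E,y,s)\le1/2$,
\begin{equation}\label{eq:SP}
\frm(E\cap B)\le C_I\,s\,\Theta(E,y,s)^{1/Q}P(E,B).
\end{equation}
By \cite{R1,R2}, ${\sf CD}(K,N)$ spaces satisfy all these assumptions.

Since ${\sf MCP}(K,N)$ becomes weaker as $K$ decreases and $N$ increases, we can assume that $K<0$ and $N>1$. Let $a:=\sqrt{-K/(N-1)}$.
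The measure contraction property gives, for each ball $B=B(y,s)$, a measure $\Pi$ on the constant speed geodesics $\xi\colon[0,1]\to X$ with $\xi(0)=y$, such that
\[
(e_1)_\#\Pi=\frm|_B\qquad\textrm{and}\qquad
(e_t)_\#\bigg(t\Big(\frac{\sinh(ta\ell_\xi)}{\sinh(a\ell_\xi)}\Big)^{N-1}\Pi\bigg)\le\frm\quad\textrm{for }0<t\le1.
\]
Here $e_t(\xi):=\xi(t)$, and $\ell_\xi$ is the length of $\xi$. If $\ell_\xi\le1$, the ratio of the hyperbolic sines is at least $t^{a\coth a}$.
Thus for $s\le1$,
\begin{equation}\label{eq:MC}
(e_t)_\#\Pi\le t^{-M}\frm,\qquad\textrm{where }M:=1+(N-1)a\coth a.
\end{equation}

The following estimate is a form of the Laplacian comparison for the distance function.

\begin{lemma}\label{lem:flux}
Let $y\in X$ and $\phi(s):=\frm(E\cap B(y,s))$. Then for $0<h<s\le1$,
\[
\frac{\phi(s)-\phi(s-h)}h\le P(E,B(y,s))+\frac Ms\phi(s).
\]
\end{lemma}
\begin{proof}
Let $B:=B(y,s)$ and $t:=1-h/s$. Let $u\colon B\to[0,1]$ be locally Lipschitz, with an upper gradient $g$. For $\Pi$-a.e.\ $\xi$, the geodesic $\xi$ stays in $B$, we have
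$\xi(t)\in B(y,ts)$, and
\[
u(\xi(1))\le u(\xi(t))+s\int_t^1g(\xi(\tau))\dd\tau.
\]
Integrating with respect to $\Pi$ and using \eqref{eq:MC}, we get
\[
t^M\int_Bu\dd\frm\le\int_{B(y,ts)}u\dd\frm+h\int_Bg\dd\frm.
\]
Take the infimum over $g$, and apply the result to an optimal sequence for $P(E,B)$. This gives $t^M\phi(s)\le\phi(s-h)+hP(E,B)$.
Since $1-t^M\le Mh/s$, the claim follows.
\end{proof}

Applying the lemma to $E$ and to $X$, we see that $s\mapsto\Theta(E,y,s)$ is continuous on $(0,1]$.

\begin{lemma}\label{lem:cover}
Let $0<\tau\le\gamma/(2C_d^2)$ and $\eps>0$. There are finitely many pairwise disjoint balls $B_l=B(y_l,s_l)$ with $s_l\le1$ and $\Theta(E,y_l,s_l)<\tau$, such that
$P(E,X\setminus\bigcup_lB_l)<\eps$.
\end{lemma}
\begin{proof}
Call a ball $B=B(y,s)$ good if $s\le1$, $\tau/2<\Theta(E,y,s)<\tau$, and $P(E,\partial B)=0$. By \eqref{eq:SP}, a good ball satisfies
\begin{equation}\label{eq:good}
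P(E,B)\ge\frac{\tau}{2C_I}\frac{\frm(B)}s.
\end{equation}
We claim that there is $c>0$ such that every open set $\Om$ with $P(E,\Om)>0$ contains finitely many pairwise disjoint good balls that carry at least the fraction $c$ of $P(E,\Om)$.
The lemma follows by applying the claim first to $X$, then to the complement of the closures of the balls already chosen, and so on.

Choose $0<\delta<1/16$ so small that $\cH_{15\delta}(\Om\cap\Sigma_\gamma E)\ge\frac12\cH(\Om\cap\Sigma_\gamma E)$.
For each $x\in\Om\cap\Sigma_\gamma E$ there is $r<\delta$ with $B(x,3r)\subset\Om$ and
\[
\gamma/2\le\Theta(E,x,r)\le1-\gamma/2.
\]
By the $5$-covering theorem we can select pairwise disjoint balls $B(x_i,3r_i)$ of this type such that the balls $B(x_i,15r_i)$ cover $\Om\cap\Sigma_\gamma E$. By \eqref{eq:repr},
\begin{equation}\label{eq:firstcover}
P(E,\Om)\le2C_d\cH_{15\delta}(\Om\cap\Sigma_\gamma E)\le2C_d^5\sum_i\frac{\frm(B(x_i,r_i))}{r_i}.
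\end{equation}

Fix $i$ and $y\in O_E\cap B(x_i,r_i)$. Since $B(x_i,r_i)\subset B(y,2r_i)\subset B(x_i,3r_i)$, we have $\Theta(E,y,2r_i)\ge\gamma/(2C_d^2)\ge\tau$.
On the other hand, $\Theta(E,y,s)\to0$ as $s\to0$. By continuity, $\tau/2<\Theta(E,y,s)<\tau$ for all $s$ in some open subinterval of $(0,2r_i)$.
All but countably many of these radii give good balls.
Another application of the $5$-covering theorem gives pairwise disjoint good balls $B_{i,l}\subset B(x_i,3r_i)$, of radii less than $2r_i$, with
\[
C_d^3\sum_l\frm(B_{i,l})\ge\frm(O_E\cap B(x_i,r_i))\ge\frac\gamma2\frm(B(x_i,r_i)).
\]
Therefore
\begin{align*}
\sum_{i,l}P(E,B_{i,l})&\ge\frac{\tau\gamma}{8C_IC_d^3}\sum_i\frac{\frm(B(x_i,r_i))}{r_i}\quad\textrm{by }\eqref{eq:good}\\
&\ge\frac{\tau\gamma}{16C_IC_d^8}P(E,\Om)\quad\textrm{by }\eqref{eq:firstcover}.
\end{align*}
Passing to a finite subfamily, we get the claim with $c=\tau\gamma/(32C_IC_d^8)$.
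\end{proof}

\begin{theorem}\label{thm:inner}
There is an increasing sequence of closed sets $C_k$ that converges strictly to $E$ and satisfies $\cH(C_k\cap\partial^*E)=0$ for all $k$.
\end{theorem}
\begin{proof}
Fix $\eps>0$. Choose $0<\tau\le\gamma/(2C_d^2)$ with $MC_I\tau^{1/Q}\le\eps$, and let $B_l=B(y_l,s_l)$ be the balls of Lemma \ref{lem:cover}. By \eqref{eq:SP},
\begin{equation}\label{eq:smallvolume}
\frac M{s_l}\frm(E\cap B_l)\le\eps P(E,B_l).
\end{equation}
In particular, $\frm(E\cap\bigcup_lB_l)\le\eps P(E)$.
Choose $0<h<\min_ls_l$ so small that the open set $W:=\bigcup_lB(y_l,s_l-h)$ still satisfies $P(E,X\setminus W)<\eps$. The cutoff function
\[
\eta:=\min\Big\{1,\min_l\frac{(d(\cdot,y_l)-s_l+h)_+}h\Big\}
\]
is $1/h$-Lipschitz, vanishes in $W$, and equals $1$ outside $\bigcup_lB_l$. By Lemma \ref{lem:flux} and \eqref{eq:smallvolume},
\[
\int_Eg_\eta\dd\frm\le\sum_l\frac{\frm(E\cap B_l\setminus B(y_l,s_l-h))}h\le(1+\eps)\sum_lP(E,B_l)\le(1+\eps)P(E).
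\]
Hence by \eqref{eq:cut}, for some $t\in(0,1)$ the set $E':=E\cap\{\eta>t\}$ satisfies
\[
P(E')\le(1+\eps)P(E)+\eps,\qquad\frm(E\setminus E')\le\eps P(E),\qquad E'\cap W=\emptyset.
\]
The closed sets given by Lemma \ref{lem:sandwich} for $E'$ are contained in $E'$ up to $\frm$-negligible sets, and so removing $W$ changes them only in a negligible set.
Thus $E'$ is a strict limit of closed subsets of $X\setminus W$.

Doing this for $\eps=1/i$, we obtain closed sets $D_i\to E$ strictly with $P(E,D_i)<1/i$.
By Lemma \ref{lem:strict}(ii), after passing to a subsequence the sets $C_k:=\bigcap_{i\ge k}D_i$ converge strictly to $E$.
They satisfy $P(E,C_k)=0$, and we conclude by \eqref{eq:repr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MCP}]
Let $A_1,A_2,A_3$ and $T$ be as in Lemma \ref{lem:triangle}, whose proof only used \eqref{eq:repr}.
Let $C_k$ be given by Theorem \ref{thm:inner} for $E:=A_1\cup A_2$. Define
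\[
F_k:=C_k\cap A_1,\qquad G_k:=C_k\cap A_2,\qquad S:=(\partial^*A_1\cap\partial^*A_2)\setminus\partial^*E.
\]
Then $F_k\cup G_k=C_k$ a.e., $\cH(S)<\infty$, and $S\cap T=\emptyset$. Since $C_k$ is closed,
\[
\partial^*F_k\cap\partial^*G_k\subset C_k\cap\partial^*A_1\cap\partial^*A_2\subH S.
\]
Outside $\partial^*G_k$, the measure $P(G_k,\cdot)$ vanishes, and so by \eqref{eq:submod} we have $P(F_k,\cdot)\le P(C_k,\cdot)$ there.
The same holds with $F_k$ and $G_k$ exchanged. Using \eqref{eq:repr} on the common boundary, we get for every open set $\Om$
\[
P(F_k,\Om)+P(G_k,\Om)\le P(C_k,\Om)+2C_d\cH(S\cap\Om).
\]
Letting $k\to\infty$, by lower semicontinuity and \eqref{eq:narrow} we obtain
\[
P(A_1,\Om)+P(A_2,\Om)\le P(E,\overline\Om)+2C_d\cH(S\cap\Om).
\]
Take $\Om=\{d(\cdot,T)<\delta\}$ and let $\delta\to0$. This gives \eqref{eq:triangle}, and so $X$ has the two-sidedness property.
This covers both the PI spaces satisfying ${\sf MCP}(K,N)$ and the ${\sf CD}(K,N)$ spaces.

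Finally, suppose $X$ is a PI space and $E$ is any set of finite perimeter. The union of the sets $C_k$ of Theorem \ref{thm:inner} is admissible, and so
$\cH(K_E\cap\partial^*E)=0$. By \eqref{eq:bdryunion}, all the sets $\Gamma_J$ are then $\cH$-negligible.
Hence all the sets $\Gamma_J^\sharp$ are empty, and $E^\sharp=\fint I_E$.
\end{proof}

\end{document}
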